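\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\numberwithin{equation}{section}

\begin{document}

\title{From Concentration to Isoperimetry:\\ the Optimal Inequality under a Negative Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
E.~Milman showed that on a manifold-with-density with curvature at least $-\kappa$, a concentration inequality implies a dimension-free isoperimetric one, provided that the concentration beats $\exp(-\delta\kappa r^2)$ for some $\delta>1/2$. We remove this proviso and determine the best possible conclusion exactly, for every concentration profile, every volume and every dimension. It is given by a two-parameter family of one-dimensional models. The underlying comparison theorem holds under the general Curvature-Dimension condition. We deduce explicit bounds with universal constants, and characterize the concentration profiles which imply a linear, or a Gaussian, isoperimetric inequality. At the critical value $\delta=1/2$ the former follows and the latter does not. The proof is geometric: it combines the Heintze--Karcher theorem with a sweeping argument based on dilations about the median.
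\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth, complete, connected and oriented Riemannian manifold of dimension $n\ge2$, with geodesic distance $d$ and an absolutely continuous probability measure $\mu$. For a Borel set $A$, put
\[
A_r=\{x;\ d(x,A)<r\},\qquad \mu^+(A)=\liminf_{r\to0+}\frac{\mu(A_r)-\mu(A)}{r}.
\]
The isoperimetric and log-concentration profiles are
\[
\I(v)=\inf_{\mu(A)=v}\mu^+(A),\qquad \K(r)=\inf_{\mu(A)\ge1/2}\log\frac1{1-\mu(A_r)}\quad(r>0).
\]
We write $\tilde\I(v)=\min(\I(v),\I(1-v))$, and add a subscript when the measure has to be specified. A lower bound on $\I$ can always be integrated to a lower bound on $\K$. Going back requires a hypothesis which excludes thin necks.

Following E.~Milman \cite{M10}, we say that the \emph{$\kappa$-semi-convexity assumptions} hold ($\kappa\ge0$) if $\mu$ is a total-variation limit of probability measures $e^{-\psi}\,dvol_M$ with $\psi\in C^2(M)$ and $Ric_g+Hess_g\psi\ge-\kappa g$. The main result of that work \cite[Theorem 1.2]{M10} is the following. Suppose that these assumptions hold and that $\K\ge\alpha$, where $\alpha$ is non-decreasing and
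\begin{equation}\label{eq:growth}
\alpha(r)\ge\delta_0\kappa r^2\quad\text{for some $\delta_0>1/2$ and all large $r$.}
\end{equation}
Then, with $\alpha^{-1}(x)=\sup\{r;\ \alpha(r)\le x\}$,
\begin{equation}\label{eq:milman}
\tilde\I(v)\ge\min\big(c_{\delta_0}\,v\,\gamma(\log 1/v),\,c_{\kappa,\alpha}\big),\qquad \gamma(x)=\frac{x}{\alpha^{-1}(x)}.
\end{equation}
Here we dispense with (\ref{eq:growth}) and find the largest function which can stand on the right-hand side of (\ref{eq:milman}). Our concern is the case $\kappa>0$, where the isoperimetric profile need not be concave.

\subsection{Main Results}

Let $\kappa\in\R$ and $N\in[n,\infty]$. The condition $CD(-\kappa,N)$ means that $d\mu=e^{-\psi}dvol_M$ with $\psi\in C^2(M)$ and
\[
Ric_g+Hess_g\psi-\frac{d\psi\otimes d\psi}{N-n}\ge-\kappa g,
\]
where $\psi$ is constant if $N=n$. For $H\in\R$, let $j_H=j_H^\kappa$ solve
\begin{equation}\label{eq:ode}
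(\log j)''+\frac{((\log j)')^2}{N-1}=\kappa,\qquad j(0)=1,\quad j'(0)=H
\end{equation}
on the maximal interval where the solution is positive, and extend it by zero. When $N=\infty$, $j_H(t)=\exp(Ht+\kappa t^2/2)$.

\begin{dfn*}
Let $q>0$ and $h\ge0$ be such that $f=q\,j_{-h}$ satisfies $\int_0^\infty f\ge1/2$. The corresponding \emph{$(\kappa,N)$-model} $\nu$ is the restriction of $f(t)\,dt$ to an interval which carries mass $1/2$ on each side of the origin. For $v\in(0,1/2]$ we set
\[
P_\nu(v)=f(b),\qquad\text{where}\quad \int_0^bf=\frac12-v .
\]
\end{dfn*}

Thus $P_\nu(v)$ is the boundary measure of the half-line $[b,\infty)$ of measure $v$. We check in Proposition \ref{prop:model} that $\nu([r,\infty))=\exp(-\K_\nu(r))$. Our first theorem therefore says that some model is at least as concentrated as $\mu$ at \emph{all} distances, and yet has no better isoperimetry at the given volume.

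\begin{thm}\label{thm:1}
Assume $CD(-\kappa,N)$ with $\kappa\in\R$ and $N\in[n,\infty]$. For every $v\in(0,1/2]$ there is a $(\kappa,N)$-model $\nu$ such that
\[
\nu([r,\infty))\le e^{-\K(r)}\quad\forall r>0\qquad\text{and}\qquad P_\nu(v)\le\tilde\I(v).
\]
\end{thm}

Now let $N=\infty$ and $\alpha:(0,\infty)\to[0,\infty]$. Call a model \emph{admissible} if $\nu([r,\infty))\le e^{-\alpha(r)}$ for all $r>0$, that is, if
\[
q\int_0^re^{-ht+\kappa t^2/2}\,dt\ge\frac12-e^{-\alpha(r)}\qquad\forall r>0.
\]
Define
\[
\J_{\kappa,\alpha}(v)=\inf\{P_\nu(v);\ \nu\text{ is an admissible $(\kappa,\infty)$-model}\}.
\]

\begin{thm}\label{thm:2}
Let $\kappa\ge0$ and let $\alpha$ be arbitrary. Under the $\kappa$-semi-convexity assumptions,
\[
\K\ge\alpha\quad\Longrightarrow\quad\tilde\I(v)\ge\J_{\kappa,\alpha}(v)\quad\forall v\in(0,1/2].
\]
For every $\kappa,\alpha,v$ and every $n\ge2$, the infimum of $\tilde\I(v)$ over the $n$-dimensional spaces satisfying these hypotheses equals $\J_{\kappa,\alpha}(v)$.
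\end{thm}

\subsection{Optimality and the Growth Condition}

In this subsection $\kappa>0$, and $\alpha$ is non-decreasing, tends to infinity, and satisfies $\alpha(r)\le\log2+O(r)$ as $r\to0$. The last requirement costs nothing: without it no model is admissible, so no space satisfies $\K\ge\alpha$. With $x_\pm=\max(\pm x,0)$, set
\[
\Gamma_\kappa(x)=(\sqrt\kappa+|x|)\exp\Big(-\frac{x_-^2}{2\kappa}\Big),\qquad
\gamma_\kappa(x)=\Gamma_\kappa\Big(\frac{x}{\alpha^{-1}(x)}-\frac\kappa2\,\alpha^{-1}(x)\Big).
\]
In the absence of (\ref{eq:growth}), the function $\gamma_\kappa$ takes the place of $\gamma$.

\begin{thm}\label{thm:3}
There are universal constants $c,c_0,C>0$ such that:
\begin{enumerate}
\item[(i)] $\J_{\kappa,\alpha}(v)\ge c\,v\,\gamma_\kappa(\log(2/v))$ for $v\in(0,1/4]$.
\item[(ii)] If $\alpha$ is finite and convex, then $\J_{\kappa,\alpha}(v)\le C\,v\,\gamma_\kappa(\log(c_0/v))$ for $v\in(0,c_0/e]$.
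\item[(iii)] For $v\in(0,1/2]$, with equality when $v=1/2$,
\[
\J_{\kappa,\alpha}(v)\ge\sup_{r>0}\frac{v-e^{-\alpha(r)}}{\int_0^re^{\kappa t^2/2}\,dt}.
\]
\end{enumerate}
\end{thm}

For example, take $\alpha(r)=\delta\kappa r^2$. For small $v$, and up to factors depending only on $\delta$, we obtain
\begin{equation}\label{eq:tri}
\frac{\J_{\kappa,\alpha}(v)}{\sqrt\kappa}\asymp
\begin{cases}
v\sqrt{\log1/v}&\delta>1/2,\\
v&\delta=1/2,\\
v^{\frac{(1+2\delta)^2}{8\delta}}\sqrt{\log1/v}&0<\delta<1/2.
\end{cases}
\end{equation}
Only the first line falls under (\ref{eq:growth}). For general $\alpha$, the exact substitute for the growth condition is expressed through
\[
\Xi(r)=\sup_{\kappa^{-1/2}\le t\le r}\Big(\frac{\alpha(t)}t+\frac{\kappa t}2\Big)-\kappa r .
\]

\begin{thm}\label{thm:4}
With infima taken over $v\in(0,1/2]$:
\begin{align}
\inf_v\frac{\J_{\kappa,\alpha}(v)}{v}>0\quad&\Longleftrightarrow\quad\liminf_{r\to\infty}\Xi(r)>-\infty,\label{eq:lin}\\
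\inf_v\frac{\J_{\kappa,\alpha}(v)}{v\sqrt{\log1/v}}>0\quad&\Longleftrightarrow\quad\liminf_{r\to\infty}\frac{\Xi(r)}r>0.\label{eq:gauss}
\end{align}
\end{thm}

In particular, $\alpha(r)\ge\kappa r^2/2-O(r)$ at infinity suffices for a dimension-free linear isoperimetric inequality, and hence for a spectral gap. If $\alpha(r)/r$ is non-decreasing, this condition is also necessary for the linear inequality, while the condition in (\ref{eq:gauss}) reduces to (\ref{eq:growth}). For irregular $\alpha$ it is strictly weaker than (\ref{eq:growth}); see Section \ref{sec:conclude}.

\subsection{Previously Known Results}

The threshold $1/2$ first appeared in Wang's integrability criterion for the log-Sobolev inequality \cite{W}, and Chen and Wang \cite{CW} showed that it cannot be lowered. As noted in \cite{M10}, their example rules out $\delta_0<1/2$ in (\ref{eq:growth}); it leaves the critical value undecided. Milman's theorem extended his earlier result \cite{M09} that any concentration implies linear isoperimetry when $\kappa=0$. Ledoux \cite{L} later gave semi-group proofs, and Gozlan, Roberto and Samson \cite{GRS} derived log-Sobolev and Poincar\'e inequalities from concentration on non-smooth spaces. In negative curvature, these works also require sufficiently strong Gaussian concentration.

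For $\kappa=0$, the sharp \emph{linear} isoperimetric inequality implied by concentration was found in \cite{M11}; it corresponds to $v=1/2$ in Theorem \ref{thm:2}. Analogues in negative generalized dimension appear in \cite{M17}. Also for $\kappa=0$, Yu \cite{Y} has recently obtained sharp small-volume asymptotics from a log-Sobolev inequality.

The closest precedent for Theorem \ref{thm:1} is Milman's sharp inequality under curvature, dimension and \emph{diameter} bounds \cite{M15}. The densities $j_H$, the idea of comparing with a family of models depending on $v$, and the thickening of models to prove sharpness all appear there. A diameter bound is a single constraint, and one isoperimetric minimizer suffices to exploit it. A concentration profile imposes a constraint at every distance, and the model attached to one minimizer is only seen to satisfy those at large distances. To handle the rest, we choose the minimizer at a suitable volume which may differ from $v$, and use all the minimizers between that volume and $1/2$.

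\subsection{Organization}

Section \ref{sec:prelim} collects the geometric input, and Section \ref{sec:variation} derives two consequences. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}. Theorems \ref{thm:3} and \ref{thm:4} are one-dimensional statements, proved in Section \ref{sec:app}. Section \ref{sec:conclude} contains examples and remarks.

\section{Geometric Preliminaries}\label{sec:prelim}

We assume $CD(-\kappa,N)$ in Sections \ref{sec:prelim}--\ref{sec:thm1}. The following properties of (\ref{eq:ode}) are standard. The function $j_H^\kappa(t)$ is jointly continuous, $j_H(-t)=j_{-H}(t)$, and for $t\ge0$ it is non-decreasing in $H$ and in $\kappa$. The logarithmic derivative $\eta=(\log j_H)'$ solves an autonomous first-order equation. Hence it is monotone, and $j_H(a+t)=j_H(a)j_{\eta(a)}(t)$ whenever $j_H(a)>0$.

The next theorem combines the existence and regularity of isoperimetric minimizers with the generalized Heintze--Karcher theorem of Bayle \cite{Ba} and Morgan \cite{Mo}, following Gromov's approach. See \cite[Theorem 2.3 and Section 2.5]{M10} for $N=\infty$, \cite[Sections 2 and 3]{M15} for general $N$, and \cite[Section 6]{M09} for the continuity.

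\begin{thm}[Bayle, Morgan]\label{thm:tool}
The profile $\I$ is finite and continuous on $(0,1)$, and $\I(v)=\I(1-v)$. For every $v\in(0,1)$ there are a Borel set $A$ with $\mu(A)=v$ and a number $H\in\R$ such that for all $r>0$,
\begin{equation}\label{eq:HK}
\mu(A_r)-v\le\I(v)\int_0^rj_H,\qquad \mu((M\setminus A)_r)-(1-v)\le\I(v)\int_0^rj_{-H}.
\end{equation}
\end{thm}

Here $A$ is a minimizer and $H$ is its constant weighted mean curvature. We call any $H$ for which (\ref{eq:HK}) holds with some $A$ of measure $v$ a \emph{slope at $v$}. Passing to the complement if necessary, we see that there is a non-positive slope at $1/2$. Letting $r\to\infty$ in (\ref{eq:HK}) gives
\begin{equation}\label{eq:mass}
\I(v)\int_0^\infty j_{-H}\ge v,\qquad\text{and in particular}\quad\I(v)>0 .
\end{equation}

We also need the usual integrated form of an isoperimetric inequality.

\begin{lem}\label{lem:int}
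Let $\sigma:[0,r]\to(0,1)$ be $C^1$ with $0<\sigma'\le\I\circ\sigma$. If $\mu(A)=\sigma(0)$, then $\mu(A_r)\ge\sigma(r)$.
\end{lem}

\begin{proof}
The function $V(t)=\mu(A_t)$ is non-decreasing, and $V'\ge\I(V)$ almost everywhere. If $V(r)<\sigma(r)$, then $\sigma^{-1}\circ V:(0,r]\to[0,r)$ is non-decreasing with derivative at least $1$ almost everywhere, which is impossible.
\end{proof}

It will be convenient to describe concentration by the non-decreasing function
\[
\Theta(r)=\frac12-e^{-\K(r)}=\inf_{\mu(A)=1/2}\mu(A_r\setminus A).
\]
It tends to $1/2$ at infinity, since every set of measure $1/2$ meets any ball of larger measure. For a density $f$ we write $\theta(r)=\int_0^rf$. The first inequality in Theorem \ref{thm:1} then reads $\theta\ge\Theta$, and it automatically ensures that $\int_0^\infty f\ge1/2$.

\section{First and Second Order Information}\label{sec:variation}

We first record what a single minimizer says about concentration.

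\begin{lem}\label{lem:far}
Let $s\in[0,1/2)$, let $p=\I(1/2+s)$, and let $H$ be a slope at $1/2+s$. There is a unique $b\ge0$ with $p\int_0^bj_{-H}=s$. It satisfies $j_{-H}(b)>0$, and for all positive $r\ge b$,
\[
\Theta(r)\le s+p\int_0^{r-b}j_H .
\]
\end{lem}

\begin{proof}
The assertions on $b$ follow from (\ref{eq:mass}). Let $A$ be as in (\ref{eq:HK}). If $s=0$, test $\Theta$ on $A$. Otherwise test it on $B=M\setminus(M\setminus A)_b$, which has measure at least $1/2$ by (\ref{eq:HK}). We have $B_b\subset A$, and since $d$ is geodesic, $B_r\subset A_{r-b}$ for $r>b$. Now apply (\ref{eq:HK}) again.
\end{proof}

Part (c) of the next lemma is a weak form of the second-order differential inequality for $\I$, which goes back to Bavard--Pansu \cite{BP} and, with densities, to Bayle \cite{Ba}. We deduce it directly from (\ref{eq:HK}).

\begin{lem}\label{lem:touch}
Let $H$ be a slope at $v$. Let $\sigma$ be smooth near $0$, with $\sigma(0)=v$ and $\sigma'(0)=\I(v)$, and put $\eta=(\log\sigma')'$.
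\begin{enumerate}
\item[(a)] If $\sigma'(t)\le\I(\sigma(t))$ for small $t>0$, then $\eta(0)\le H$.
\item[(b)] If $\sigma'(t)\le\I(\sigma(t))$ for small $t<0$, then $\eta(0)\ge H$.
\item[(c)] If both hypotheses hold, then $\eta'(0)+\eta(0)^2/(N-1)\le\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), Lemma \ref{lem:int} and (\ref{eq:HK}) give $\sigma(t)-v\le\I(v)\int_0^tj_H$ for small $t>0$. Comparing second-order Taylor coefficients yields $\eta(0)\le H$. Part (b) is part (a) for $1-\sigma(-t)$ and the slope $-H$ at $1-v$. In case (c) we have $\eta(0)=H$, so the third-order coefficients give
\[
\eta'(0)+H^2\le j_H''(0)=\kappa-\frac{H^2}{N-1}+H^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

Write $G(s)=\I(1/2+s)$ and $s_1=1/2-v$, so that $G(s_1)=\tilde\I(v)$. If $s_1=0$, take a slope $H\le0$ at $1/2$. By Lemma \ref{lem:far}, the density $f=G(0)j_H$ is as required. From now on $s_1>0$.

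\subsection{Choice of the Model}

Since $G$ is continuous and positive, $G(s)/s$ attains its minimum $m_0>0$ on $(0,s_1]$. Let $s_0$ be the smallest point where it does so, and let $H$ be a slope at $1/2+s_0$. Lemma \ref{lem:touch}(b), with $\sigma(t)=1/2+s_0e^{m_0t}$, gives
\begin{equation}\label{eq:record}
H\le m_0 .
\end{equation}
Define $b>0$, $f$ and $\theta$ by
\begin{equation}\label{eq:recipe}
G(s_0)\int_0^bj_{-H}=s_0,\qquad f(t)=G(s_0)\,j_H(t-b),\qquad\theta(r)=\int_0^rf .
\end{equation}
Then $f>0$ on $[0,b]$, $\theta(b)=s_0$ and $f(b)=m_0s_0$. Lemma \ref{lem:far} says that $\theta\ge\Theta$ on $[b,\infty)$. The heart of the proof is the following.

\begin{prop}\label{prop:near}
We have $f'(0)\le0$, and $\theta\ge\Theta$ on $(0,b)$.
\end{prop}

Granting this, $\tilde f=(s_1/s_0)f$ has the form $q\,j_{-h}$ with $h\ge0$, and its primitive dominates $\Theta$ because $s_1\ge s_0$. It thus defines a model $\nu$ with the required concentration. Since $\int_0^b\tilde f=s_1$,
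\[
P_\nu(v)=\tilde f(b)=m_0s_1\le G(s_1),
\]
and Theorem \ref{thm:1} follows.

\subsection{Sweeping by Dilations}

We prove Proposition \ref{prop:near} by a version of the classical sweeping method. To have strict inequalities, fix $\eps>0$ and replace $(\kappa,H)$ in (\ref{eq:recipe}) by $(\kappa+\eps,H-\eps)$. As $\eps\to0$, the resulting $b$, $\theta$ and $f'(0)$ converge to the original ones. It is therefore enough to prove the proposition for the perturbed objects, which we again denote by $b,f,\theta$. They satisfy $\theta(b)=s_0$ and $f(b)=m_0s_0$, and $\eta=(\log f)'$ satisfies
\begin{equation}\label{eq:strict}
\eta'+\frac{\eta^2}{N-1}=\kappa+\eps,\qquad\eta(b)=H-\eps .
\end{equation}

\emph{Step 1: coordinates.} Let $y=f-\theta\eta$. Since $y'=-\theta\eta'$ and $\eta$ is monotone, $y$ is monotone on $[0,b]$. Also $y(0)=f(0)>0$, and $y(b)=s_0(m_0-H+\eps)>0$ by (\ref{eq:record}). Hence $(\theta/f)'=y/f>0$, and $\theta/f$ is an increasing homeomorphism of $[0,b]$ onto $[0,1/m_0]$.

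For $s\in[0,s_0]$ we have $s/G(s)\in[0,1/m_0]$. So there are unique $r(s)\in[0,b]$ and $\lambda(s)>0$, continuous in $s$, such that
\[
s=\lambda(s)\,\theta(r(s)),\qquad G(s)=\lambda(s)\,f(r(s)).
\]
Moreover $r(0)=0$, $r(s_0)=b$, $\lambda(s_0)=1$, and $0<r(s)<b$ for $0<s<s_0$.

\emph{Step 2: $\lambda$ is increasing.} For $s\in[0,s_0]$ put $\sigma_s(t)=\lambda(s)\theta(r(s)+t)$, so that $\sigma_s(0)=s$ and $\sigma_s'(0)=G(s)$. Suppose that $r(s)+t\in(0,b]$ and $s'=\sigma_s(t)\in(0,s_0]$. We claim that
\begin{equation}\label{eq:order}
\lambda(s')\ge\lambda(s)\quad\Longrightarrow\quad\sigma_s'(t)\le G(\sigma_s(t)).
\end{equation}
Indeed, the hypothesis gives $\theta(r(s'))=s'/\lambda(s')\le\theta(r(s)+t)$, so $r(s')\le r(s)+t$. By Step 1,
\[
\frac{s'}{G(s')}=\frac\theta f(r(s'))\le\frac\theta f(r(s)+t)=\frac{s'}{\sigma_s'(t)}.
\]

If $\lambda$ had a local minimum at $s\in(0,s_0)$, then by (\ref{eq:order}) we could apply Lemma \ref{lem:touch}(c) to $1/2+\sigma_s$. This contradicts the first equality in (\ref{eq:strict}). If $\lambda$ had a one-sided local minimum at $s_0$, Lemma \ref{lem:touch}(b) would similarly contradict the second. Thus on every interval $[s,s_0]$ the minimum of $\lambda$ is attained only at $s$. So $\lambda$ is increasing, and $\lambda\le1$.

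\emph{Step 3: conclusion.} By Step 2, (\ref{eq:order}) and Lemma \ref{lem:touch}(a), for every $s\in[0,s_0)$ and every slope $H_s$ at $1/2+s$,
\begin{equation}\label{eq:slopes}
\eta(r(s))\le H_s .
\end{equation}
Taking $s=0$ and a non-positive slope, we obtain $f'(0)\le0$.

Now let $r\in(0,b)$, and choose $s\in(0,s_0)$ with $r(s)=r$. By (\ref{eq:slopes}), for $t\in[0,r]$,
\[
G(s)\,j^\kappa_{-H_s}(t)\le G(s)\,j^{\kappa+\eps}_{-\eta(r)}(t)=\lambda(s)f(r-t).
\]
Integrating, $G(s)\int_0^rj^\kappa_{-H_s}\le\lambda(s)\theta(r)=s$. Hence the number $b_s$ which Lemma \ref{lem:far} associates with $s$ and $H_s$ is at least $r$. That lemma now gives
\[
\Theta(r)\le\Theta(b_s)\le s=\lambda(s)\theta(r)\le\theta(r).
\]
This proves Proposition \ref{prop:near}, and with it Theorem \ref{thm:1}.\qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

\subsection{Approximation Argument}

Let $N=\infty$ and $\kappa\ge0$. For any model and $t\ge b\ge0$ we have $f(t)\le f(b)e^{-h(t-b)+\kappa t^2/2}$. Suppose that $\theta(b)=1/2-v$ and $\theta(R)\ge1/2-u$ with $u<v$. Then $b<R$, and integration over $[b,R]$ gives
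\begin{equation}\label{eq:elem}
v-u\le P_\nu(v)\int_0^Re^{\kappa t^2/2}dt,\qquad h\,(v-u)\le P_\nu(v)\,e^{\kappa R^2/2}.
\end{equation}

Let $\mu_m$ satisfy $CD(-\kappa,\infty)$, with $\eps_m=\sup_A|\mu_m(A)-\mu(A)|\to0$, and denote its profiles by $\I_m$ and $\Theta_m$. We first show that
\begin{equation}\label{eq:lsc}
\liminf_{m\to\infty}\Theta_m(r+\delta)\ge\Theta(r)\qquad\forall r,\delta>0 .
\end{equation}
Some fixed ball has $\mu_m$-measure greater than $3/4$ for all large $m$, so $\Theta_m(R)\ge1/4$ for a fixed $R$. By Theorem \ref{thm:1} and (\ref{eq:elem}), $\I_m\ge a$ on $[3/8,5/8]$, with $a>0$ independent of $m$. We may assume $a\delta\le1/8$. If $\mu_m(E)=1/2$, Lemma \ref{lem:int} gives $\mu_m(E_\delta)\ge1/2+a\delta$. Once $\eps_m\le a\delta$, this implies $\mu(E_\delta)\ge1/2$, and so $\mu_m(E_{r+\delta})\ge1/2+\Theta(r)-\eps_m$. This proves (\ref{eq:lsc}).

Let $\mu(A)\in\{v,1-v\}$ and $\mu^+(A)<\infty$. For $\delta>0$,
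\[
\int_0^\delta\I_m(\mu_m(A_t))\,dt\le\mu_m(A_\delta)-\mu_m(A)\le\mu(A_\delta)-\mu(A)+2\eps_m .
\]
Let $\delta\to0$ along a sequence realizing $\mu^+(A)$, and let $m\to\infty$ so fast that $\eps_m/\delta\to0$. Along a subsequence we find $v_m\in(0,1/2]$ with $v_m\to v$ and $\limsup\I_m(v_m)\le\mu^+(A)$.

Apply Theorem \ref{thm:1} to $\mu_m$ and $v_m$. We obtain models with parameters $q_m,h_m$, quantiles $b_m$, and $p_m=f_m(b_m)\le\I_m(v_m)$. By (\ref{eq:lsc}) there is $R$ with $\Theta_m(R)\ge1/2-v/2$ for large $m$. So (\ref{eq:elem}) shows that $b_m$, $h_m$ and $1/p_m$ are bounded. It follows that $q_m=p_m\exp(h_mb_m-\kappa b_m^2/2)$ stays in a compact subset of $(0,\infty)$. Any limit point $(q,h)$ satisfies $\theta\ge\Theta$, by (\ref{eq:lsc}) and the continuity of $\theta$. It defines an admissible model with $P_\nu(v)\le\mu^+(A)$. Hence $\tilde\I(v)\ge\J_{\kappa,\alpha}(v)$.

\subsection{Concentration of the Models}

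When $\kappa>0$, half-lines need not solve the isoperimetric problem in a model. They do, however, determine its concentration.

\begin{prop}\label{prop:model}
Every $(\kappa,N)$-model satisfies $e^{-\K_\nu(r)}=\nu([r,\infty))$ for all $r>0$.
\end{prop}

\begin{proof}
The set $(-\infty,0]$ shows that $e^{-\K_\nu(r)}\ge\nu([r,\infty))$. Since $h\ge0$, we have $f(-t)\ge f(t)$ for $t\ge0$, and so
\begin{equation}\label{eq:tails}
\nu((-\infty,-r])\le\nu([r,\infty)).
\end{equation}
If $f$ is log-concave, then among sets of given measure $\nu(A_r)$ is minimized by a half-line (Bobkov \cite[Proposition 2.1]{Bo}), and we are done. Otherwise $\kappa>0$, and $f$ is a multiple of a translate of $\cosh^{N-1}(t\sqrt{\kappa/(N-1)})$, or of $e^{\kappa t^2/2}$. Thus $f$ is convex and symmetric about some $t_0\ge0$.

Let $S$ be the support of $\nu$, let $A\subset S$ with $\nu(A)\ge1/2$, and put $B=S\setminus A_r$. Suppose that $\nu(B)>\nu([r,\infty))$. Then
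\begin{equation}\label{eq:gaps}
\nu(S\setminus(A\cup B))<\theta(r).
\end{equation}
Between any point of $A$ and any point of $B$ there is a \emph{gap}, meaning an open interval of length $r$ in $S\setminus(A\cup B)$.

If $t_0\ge r/2$, then $\int_x^{x+r}f\ge\theta(r)$ for all $x\le0$, so by (\ref{eq:gaps}) there is no gap in $(-\infty,r]$. This half-line meets $A$, and therefore misses $B$, a contradiction.

If $t_0<r/2$, two disjoint gaps would have total mass at least $\int_{t_0-r}^{t_0+r}f\ge\theta(r)$, which (\ref{eq:gaps}) forbids. So $A$ lies entirely on one side of $B$. As $\nu(A)\ge1/2$, the set $B$ is contained in $[r,\infty)$ or in $(-\infty,-r]$. By (\ref{eq:tails}), this is again a contradiction.
\end{proof}

\subsection{Sharpness in Every Dimension}

Let $\nu$ be an admissible $(\kappa,\infty)$-model with density $f=qj_{-h}$, where $\kappa\ge0$. Fix $a>1$, and let $\nu'$ be the model with density $a^3f$. Let $T$ be a flat $(n-1)$-torus of diameter $D$ with uniform probability measure $dy$, and put $\mu=\nu'\otimes dy$ on $\R\times T$. The $\kappa$-semi-convexity assumptions hold, since $\nu'$ is the limit of the measures with densities proportional to $f(t)\exp(-m\,d(t,\operatorname{supp}\nu')^3)$. Also $\tilde\I_\mu(v)\le P_{\nu'}(v)$, which tends to $P_\nu(v)$ as $a\to1$. It remains to show that for small enough $D$,
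\begin{equation}\label{eq:thick}
\Theta_\mu(r)\ge\min(1/2,\theta(r))\qquad\forall r>0 .
\end{equation}

\emph{Small distances.} Choose $t_1>0$ inside the support of $\nu'$ so that $a^3f\ge a^2q$ on $S_1=\operatorname{supp}\nu'\cap(-\infty,t_1]$. Choose $\delta>0$ with $(1+a^2q)\delta<\nu'([0,t_1])$. Then
\begin{equation}\label{eq:fiber}
|\nu'(E)-1/2|\le\delta,\quad r\le\delta\quad\Longrightarrow\quad\nu'(E_r\setminus E)\ge a^2qr .
\end{equation}
Indeed, $E$ meets $S_1$. If $S_1\subset E_r$, use the choice of $\delta$. If not, $S_1\cap(E_r\setminus E)$ has length at least $r$.

Suppose that $\mu(A)=1/2$ and $\mu(A_r\setminus A)<aqr$ for some $r\le\delta$. A translation in $T$ by less than $r$ changes $A$ by a set of measure at most $2aqr$. Hence an arbitrary translation in $T$ changes it by at most $2aq(r+D)$. Averaging over translations, the sections $A^y\subset\R$ satisfy
\[
\int_T|\nu'(A^y)-1/2|\,dy\le2aq(r+D).
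\]
By Markov's inequality and (\ref{eq:fiber}),
\[
\mu(A_r\setminus A)\ge a^2qr\big(1-2aq(r+D)/\delta\big),
\]
which is a contradiction when $r+D$ is small. Thus there is $r_0>0$ such that $\Theta_\mu(r)\ge aqr\ge\theta(r)$ whenever $r,D\le r_0$.

\emph{Large distances.} Let $D<r_0\le r$. If $E$ is the closure of the projection of $A$ to $\R$, then $A_r\supset E_{r-D}\times T$. By Proposition \ref{prop:model}, $\Theta_\mu(r)\ge\min(1/2,a^3\theta(r-D))$. Since $a^3\theta$ reaches $1/2$ at a finite point, uniform continuity gives (\ref{eq:thick}) for all $r\ge r_0$ once $D$ is small. This completes the proof of Theorem \ref{thm:2}.\qed

\section{Applications}\label{sec:app}

By scaling we take $\kappa=1$, and write $\Gamma=\Gamma_1$ and $\J=\J_{1,\alpha}$. Unless stated otherwise, $c,C$ are positive universal constants which may change from line to line, and $\simeq$ means equality up to such constants. We have $\Gamma(x)\le2(1+x_+)$, and
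\begin{equation}\label{eq:Gamma}
\frac12\le\frac{\Gamma(y)}{\Gamma(x)}\le(1+y-x)\,e^{x_-(y-x)}\qquad(x\le y).
\end{equation}

A model has density $f(t)=qe^{-ht+t^2/2}$, a multiple of $e^{(h-t)^2/2}$. It is determined by $h\ge0$ and the right endpoint $L\in(0,\infty)$ of its support, and these can be chosen freely. Since $\int_0^xe^{s^2/2}ds\le Ce^{x^2/2}/(1+x)$ for $x\ge0$,
\begin{equation}\label{eq:ends}
\int_x^yf\le C\Big(\frac{f(x)}{1+|h-x|}+\frac{f(y)}{1+|h-y|}\Big)\qquad(x<y).
\end{equation}
As $f(t)\le qe^{-ht/2}$ on $[0,h]$ and $f'\ge-hf$ on $[0,\infty)$, we also have
\begin{equation}\label{eq:crude}
h\int_0^{2h}f\le4q,\qquad\int_t^{t+1}f\ge\frac{f(t)}{1+h}\quad(t\ge0).
\end{equation}

\begin{lem}\label{lem:1D}
Let $\nu$ be the model with parameters $h,L$, and put $z=h-L$.
\begin{enumerate}
\item[(a)] If $0\le b<r$, then $f(b)\ge c\,\Gamma(h-r)\int_b^rf$.
\item[(b)] If $h>L/2$, then $\nu([t,\infty))\le\frac12e^{-(h-L/2)t}$ for $t\ge0$.
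\item[(c)] If $h^2-z^2\ge1$, there is $v\in(0,1/2]$, depending continuously on $h$, with
\[
P_\nu(v)\simeq v\,\Gamma(z),\qquad v\simeq\frac{h}{1+|z|}\,e^{-zL-L^2/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply (\ref{eq:ends}) on $[b,r]$. If $r\le h$, use $f(r)\le f(b)$ and $h-b\ge h-r$. If $r>h$, use $f(r)\le f(b)e^{(h-r)^2/2}$.

(b) Put $\lambda=h-L/2$ and $w(s)=e^{-s(L-s)/2}1_{[0,L]}(s)$. On $[0,\infty)$ the density of $\nu$ is $qe^{-\lambda s}w(s)$. Since $w$ is convex and symmetric on $[0,L]$, we have $\int_0^xw(s+t)\,ds\le\int_0^xw(s)\,ds$ for all $x\ge0$. Integrating against $\lambda e^{-\lambda x}dx$ gives $e^{\lambda t}\nu([t,\infty))\le\nu([0,\infty))$.

(c) Let $z_1=\sqrt{1+z_+^2}\in(z,h]$ and $v=\nu([h-z_1,\infty))$. Then $2v=X/Y$ and $P_\nu(v)/v=e^{z_1^2/2}/X$, where
\[
X=\int_z^{z_1}e^{x^2/2}dx\simeq\frac{e^{z^2/2}}{1+|z|},\qquad Y=\int_z^he^{x^2/2}dx\simeq\frac{e^{h^2/2}}h .
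\]
For the last estimate, note that $[\sqrt{h^2-1},h]\subset[z,h]\subset[-h,h]$. Finally, $h^2-z^2=2zL+L^2$.
\end{proof}

\subsection{Explicit Bounds: Proof of Theorem \ref{thm:3}}

\emph{Part (i).} Fix an admissible model and $v\le1/4$. Let $\theta(b)=1/2-v$ and $\theta(r)=1/2-v/2$, and put
\[
\ell=\log\frac2v,\qquad p=f(b),\qquad m=\frac pv,\qquad z=h-r,\qquad\xi=\frac\ell r-\frac r2 .
\]
Admissibility gives $\alpha(r)\le\ell$, so $r\le\alpha^{-1}(\ell)$. By (\ref{eq:Gamma}) it suffices to show that $m\ge c\Gamma(\xi)$. Lemma \ref{lem:1D}(a) gives
\begin{equation}\label{eq:mz}
m\ge c\,\Gamma(z).
\end{equation}

Since $\theta(b)\ge1/4$, the convexity of $f$ and (\ref{eq:ends}) give $\max(p,q)\ge c(1+1/r)$. If $p\ge q$, then $m\ge c(1+\ell/r)\ge c\Gamma(\xi)$, as required. So assume $p<q$. Then $b<2h$, and with (\ref{eq:crude}) we obtain
\begin{equation}\label{eq:q}
q\ge c\,(1+1/r+h).
\end{equation}
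On $[b,r]$ we have $f'\le z_-f$, so $f(r)\le p+z_-v/2$. As $f(r)=qe^{(z^2-h^2)/2}$, it follows that $z^2-h^2\le Cz_-$. Therefore $z_-\le h+C\le Cq$, and
\begin{equation}\label{eq:xi}
(\xi-z)r=\log\frac{2f(r)}{vq}\le\frac{2m+z_-}q\le C+\frac{2m}q .
\end{equation}

If $r\le1$, then $m\ge c/r$ by (\ref{eq:elem}). So if $r\le1$ or $m\ge1$, we have $m\ge c(1+1/r)$. In that case (\ref{eq:mz})--(\ref{eq:xi}) yield
\[
\Gamma(\xi)\le2(1+\xi_+)\le C(1+z_++1/r+m)\le Cm .
\]
In the remaining case, $r>1$ and $m<1$, (\ref{eq:xi}) gives $\xi\le z+C/r$. Since $z_-\le r$, (\ref{eq:Gamma}) and (\ref{eq:mz}) give $\Gamma(\xi)\le C\Gamma(z)\le Cm$.

\emph{Part (ii).} Let $\ell\ge1$, $r=\alpha^{-1}(\ell)$ and $\xi=\ell/r-r/2$. By convexity, $\alpha(t)\le\log2+\ell t/r$ on $(0,r]$. By Lemma \ref{lem:1D}(b), the model with $L=r$ and $h=z+r$ is therefore admissible for every $z\ge\xi$. It has $h^2-z^2\ge2\ell$, so Lemma \ref{lem:1D}(c) supplies a volume $v(z)$ with $\J(v(z))\le Cv(z)\Gamma(z)$.

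Since $h\ge\max(1,|z|)$, we have $v(\xi)\ge c_0e^{-\ell}$ for a universal $c_0>0$, while $v(z)\to0$ as $z\to\infty$. Choose $z\ge\xi$ with $v(z)=c_0e^{-\ell}$. Then
\[
(z-\xi)r\le C+\log\frac{z+r}{1+|z|},\qquad\text{so}\qquad z-\xi\le\frac Cr+\frac1{1+|z|}.
\]
If $r<1$, then $\xi\ge1/(2r)$ and $z\le C\xi$. If $r\ge1$, then $z-\xi\le C$, and also $\xi_-(z-\xi)\le C$ because $\xi_-\le\min(r/2,|z|+C)$. In both cases $\Gamma(z)\le C\Gamma(\xi)=C\gamma_1(\ell)$, using (\ref{eq:Gamma}) in the second. This is (ii) for $v=c_0e^{-\ell}$.

\emph{Part (iii).} The inequality follows from (\ref{eq:elem}). For $v=1/2$, equality is attained by taking $h=0$ and $q$ equal to the supremum.\qed

\subsection{The Exact Growth Condition: Proof of Theorem \ref{thm:4}}

\emph{Sufficiency.} Consider an admissible model, and put $z=h-L$. If $L\ge2$ and $h\le L/2$, then
\[
\frac12=\int_0^Lf\le2\int_h^Lf\le C\int_{L-1}^Lf\le Ce^{-\alpha(L-1)}.
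\]
Hence there is $L_0=L_0(\alpha)\ge2$ such that $L\ge L_0$ forces $h>L/2$. In that case (\ref{eq:crude}) gives $q\ge h/8$, and then
\[
e^{-\alpha(t)}\ge\int_t^{t+1}f\ge c\,e^{-ht+t^2/2}\qquad(1\le t\le L-1).
\]
Consequently $z\ge\Xi(L-1)-C$ when $L\ge L_0$. When $L<L_0$, we simply have $z\ge-L_0$.

For the rest of this part, constants may depend on $\alpha$. If $\liminf\Xi>-\infty$, then $z\ge-C$ for all admissible models. Lemma \ref{lem:1D}(a) with $r=L$ gives
\[
m:=P_\nu(v)/v\ge c\,(1+z_+)\qquad\forall v\in(0,1/2],
\]
which proves the linear inequality. If $\liminf\Xi(r)/r>0$, then moreover $z\ge cL-C$, so both $L$ and $h$ are at most $Cm$. On $[0,L]$, the density $f$ takes the value $1/(2L)$ and satisfies $|(\log f)'|\le h+L$. Therefore
\[
\log\frac1v=\log m+\log\frac1{P_\nu(v)}\le\log m+\log(2L)+L(h+L)\le Cm^2,
\]
which is the Gaussian inequality.

\emph{Necessity.} If either condition on $\Xi$ fails, then $\alpha$ is finite everywhere. We claim that for a large constant $A=A(\alpha)\ge1$, every model with $L\ge2$ and $z=h-L\ge\Xi(L)+A$ is admissible. For such a model,
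\[
h\ge\frac{\alpha(x)}x+\frac x2+A\quad\forall x\in[1,L],\qquad\text{and in particular}\quad h-\frac L2\ge A.
\]
For large $A$ we have $\alpha(t)\le\log2+At$ on $(0,1]$, so Lemma \ref{lem:1D}(b) handles $t\le1$. Next, $q\le(1+h)/2$ by (\ref{eq:crude}), and $1+h\le(1+x)(1+|h-x|)$ for $x\ge0$. So for $t\in[1,L]$ and large $A$, (\ref{eq:ends}) gives
\[
\int_t^Lf\le C\max_{x\in\{t,L\}}(1+x)e^{-hx+x^2/2}\le C\max_{x\in\{t,L\}}(1+x)e^{-Ax-\alpha(x)}\le e^{-\alpha(t)}.
\]
This proves the claim. Lemma \ref{lem:1D}(c) applies to these models, since $h^2-z^2=2L(h-L/2)\ge1$.

If $\Xi(L_k)\to-\infty$ for some $L_k\to\infty$, take $z_k=\Xi(L_k)+A$. We obtain volumes $v_k$ with $\J(v_k)/v_k\le C\Gamma(z_k)\to0$.

If $\liminf\Xi(r)/r\le0$, choose $L_k\to\infty$ so that $z_k=(\Xi(L_k)+A)_+=o(L_k)$. Then $\J(v_k)/v_k=o(L_k)$ and $v_k\le CL_ke^{-L_k^2/2}$. Hence $\J(v_k)=o(v_k\sqrt{\log1/v_k})$.\qed

\section{Concluding Remarks}\label{sec:conclude}

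\subsection{A Single Space at the Critical Exponent}

The middle line of (\ref{eq:tri}) concerns bounds which are uniform over a class of spaces. The Gaussian inequality can also fail on one smooth space. Interpolate $x^2+|x|^{3/2}$ affinely between the nodes $0$ and $\pm x_k$, where $x_k=k!$. Convolve with a smooth even probability density supported in $[-1,1]$, and call the resulting convex function $W$. Let $\mu$ be the probability measure on $\R\times S^1$ with density proportional to $e^{-\psi(x)}$, where $\psi=W-x^2/2$.

Then $\psi''\ge-1$ and $\psi\ge x^2/2+|x|^{3/2}$. Since $e^{-\K(r)}\le\mu\{|x|\ge r-R\}$ for a fixed $R$, we have $\K(r)\ge r^2/2$ for large $r$. On $A_k=[x_k-2,x_k-1]\times S^1$, however, $|\psi'|\le x_{k-1}+O(\sqrt{x_k})=o(x_k)$. So $\mu^+(A_k)=o(x_k)\mu(A_k)$, whereas $\log1/\mu(A_k)\ge x_k^2/2$ for large $k$.

\subsection{Irregular and Rapidly Growing Profiles}

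Let $\kappa=1$, $t_0=2$ and $t_{k+1}=t_k^2$. Set $\alpha=0$ on $(0,2)$ and $\alpha=2t_kt_{k+1}$ on $[t_k,t_{k+1})$. Then $\liminf\alpha(r)/r^2=0$, so (\ref{eq:growth}) fails. Nevertheless $\Xi(r)\ge r$ for $r\ge2$, and Theorem \ref{thm:4} yields a Gaussian isoperimetric inequality.

For $\alpha(r)=(\log2)e^r$, it is asked in \cite[Section 1.2]{M10} whether the loss of a factor $\log\log(1/v)$ in (\ref{eq:milman}) is genuine. For $\kappa>0$, Theorem \ref{thm:3}(ii) shows that it is. The same holds for $\kappa=0$: the model with $L=r$ and $h=\alpha(r)/r$ is admissible, and has $P_\nu(v)\le2hv=2v\gamma(\log1/v)$ at $v=e^{-\alpha(r)}$.

\subsection{Finite Generalized Dimension}

For $N<\infty$, the models satisfy $CD(-\kappa,N)$ as weighted intervals. By Proposition \ref{prop:model}, the bound supplied by Theorem \ref{thm:1} cannot be improved in any class of spaces which includes them. We have proved sharpness in each fixed topological dimension $n\ge2$ only for $N=\infty$ and $\kappa\ge0$, the setting of \cite{M10}.

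\begin{thebibliography}{99}

\bibitem{BP} C.~Bavard and P.~Pansu. Sur le volume minimal de $\mathbf R^2$. \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 479--490.

\bibitem{Ba} V.~Bayle. \emph{Propri\'et\'es de concavit\'e du profil isop\'erim\'etrique et applications}. PhD thesis, Institut Fourier, Grenoble.

\bibitem{Bo} S.~Bobkov. Extremal properties of half-spaces for log-concave distributions. \emph{Ann. Probab.} 24 (1996), 35--48.

\bibitem{CW} X.~Chen and F.-Y.~Wang. Optimal integrability condition for the log-Sobolev inequality. \emph{Q. J. Math.} 58 (2007), 17--22.

\bibitem{GRS} N.~Gozlan, C.~Roberto and P.-M.~Samson. From concentration to logarithmic Sobolev and Poincar\'e inequalities. \emph{J. Funct. Anal.} 260 (2011), 1491--1522.

\bibitem{L} M.~Ledoux. From concentration to isoperimetry: semigroup proofs. \emph{Contemp. Math.} 545 (2011), 155--166.

\bibitem{M09} E.~Milman. On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.} 177 (2009), 1--43.

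\bibitem{M10} E.~Milman. Isoperimetric and concentration inequalities: equivalence under curvature lower bound. \emph{Duke Math. J.} 154 (2010), 207--239. arXiv:0902.1560.

\bibitem{M11} E.~Milman. Isoperimetric bounds on convex manifolds. \emph{Contemp. Math.} 545 (2011), 195--208. arXiv:1004.0485.

\bibitem{M15} E.~Milman. Sharp isoperimetric inequalities and model spaces for the curvature-dimension-diameter condition. \emph{J. Eur. Math. Soc.} 17 (2015), 1041--1078. arXiv:1108.4609.

\bibitem{M17} E.~Milman. Beyond traditional curvature-dimension I: new model spaces for isoperimetric and concentration inequalities in negative dimension. \emph{Trans. Amer. Math. Soc.} 369 (2017), 3605--3637. arXiv:1409.4109.

\bibitem{Mo} F.~Morgan. Manifolds with density. \emph{Notices Amer. Math. Soc.} 52 (2005), 853--858.

\bibitem{W} F.-Y.~Wang. Logarithmic Sobolev inequalities: conditions and counterexamples. \emph{J. Operator Theory} 46 (2001), 183--197.

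\bibitem{Y} L.~Yu. Sharp small-volume isoperimetry from log-Sobolev inequalities. arXiv:2609.23537, 2026.

\end{thebibliography}

\end{document}
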